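\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Frequencies of Words in Different Expansions:\\
A Short Proof of the Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Prescribe an accumulation point for the frequencies of words in each of countably many expansions of the unit interval. F\"arm proved that the Hausdorff dimension of the set of numbers meeting all the prescriptions is the infimum of the dimensions obtained from each one separately. We give a short proof based on H\"older's inequality and Baire's theorem. Invariance bounds the Hausdorff content of each set from below in every interval, and a category argument replaces the theory of large intersection classes. The proof also covers $\beta$-expansions for every $\beta>1$. As a consequence, the numbers for which no frequency exists form a set of full dimension, and no multifractal hypothesis is needed for this.
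\end{abstract}

\section{Introduction}

\subsection{Expansions given by full shifts}\label{fullshift}

Divide $[0,1)$ into $g=g_f\geq 2$ intervals of the form $[a,b)$, labelled $0,\dots,g-1$ from left to right. (Another labelling only renames the words below.) Let $f$ map each of them monotonically onto $[0,1)$ without decreasing distances. Each branch is then an increasing homeomorphism. The $n$th digit $x_n$ of $x\in[0,1)$ is the label of the interval containing $f^{n-1}(x)$. A word $w$ of length $n$ determines the \emph{cylinder of generation $n$}
\[
C_w=\{\,x\in[0,1): x_1\dots x_n=w\,\},
\]
which is an interval. We write $|I|$ for the length of an interval $I$. As in \cite{farm}, we assume that $|C_{w_1\dots w_n}|\to0$ along every infinite sequence of digits, and that the distortion is bounded:
\begin{enumerate}
\item[(i)] There is a constant $K=K_f$ such that $|(f^n)'(x)|<K|(f^n)'(y)|$ whenever $x$ and $y$ lie in the same cylinder of generation $n$.
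\end{enumerate}

For a word $w$ of length $m$ and for $n>m$, put
\[
\tau_w^f(x,n)=\#\{\,1\leq i\leq n-m : x_i\dots x_{i+m-1}=w\,\}.
\]
The frequencies $\tau^f_w(x,n)/(n-m)$ of the words of length $m$ form a vector $\nu_n(x)\in[0,1]^{g^m}$. Let $A^{f,m}(x)$ be the set of accumulation points of $\nu_n(x)$ as $n\to\infty$, and let
\[
E^{f,m}_{\bar p}=\{\,x\in[0,1):\bar p\in A^{f,m}(x)\,\}.
\]
Our purpose is to give a simple proof of the following theorem of F\"arm \cite[Theorem 1.5]{farm}.

\begin{thm}\label{main}
For each $i\in\mathbb N$, let $f_i$ be a map as above satisfying $(i)$, let $m_i\in\mathbb N$ and let $\bar p_i\in[0,1]^{g_{f_i}^{m_i}}$. Then
\[
\dim_H\Big(\bigcap_{i=1}^\infty E^{f_i,m_i}_{\bar p_i}\Big)=\inf_i\,\dim_H E^{f_i,m_i}_{\bar p_i}.
\]
\end{thm}

F\"arm works with the sets on which $\nu_n$ is $\epsilon$-close to $\bar p$ at a fixed time $n$. He bounds a net measure of these sets by an iterated covering argument, transfers the bound from cylinders to dyadic intervals, and then invokes Falconer's theory of large intersections \cite{falconer}. F\"arm and Persson \cite{fractals} follow a similar plan for ergodic averages on the limit set of a conformal system.

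We work with $E^{f,m}_{\bar p}$ itself. Unlike its approximations at finite times, this set is exactly invariant under $f$, so one rescaling gives the estimate we need (Proposition \ref{spread}). The intersection property is then proved from first principles (Theorem \ref{baire}). These two steps make up the proof. It involves no net measures, no Cantor set construction and no thermodynamic formalism.

We also obtain the following consequence. It contains Theorems 1.3 and 1.4 of \cite{farm}, where a further hypothesis on the dimension spectrum of each $f_i$ is imposed.

\begin{thm}\label{divergence}
Let $f_1,f_2,\dots$ satisfy $(i)$. The set of $x$ such that the frequency of $w$ in the $f_i$-expansion of $x$ diverges, for every $i$ and every word $w$, has Hausdorff dimension $1$. In particular, so does the set of numbers that are $m$-normal to $f_i$ for no $m$ and no $i$.
\end{thm}

Here $x$ is called $m$-normal if the frequency of each word $w$ of length $m$ tends to $|C_w|$.

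\subsection{$\boldsymbol\beta$-shifts}

For $\beta>1$ let $f_\beta(x)=\beta x \bmod 1$. The digits $x_n=\lfloor\beta f_\beta^{n-1}(x)\rfloor$ form the $\beta$-expansion of R\'enyi \cite{renyi} and Parry \cite{parry}. Cylinders, frequencies and the sets $E^{f_\beta,m}_{\bar p}$ are defined as above, with $g=\lceil\beta\rceil$. A word $w$ is \emph{admissible} if $C_w\neq\emptyset$. The other words never occur, so their frequencies cannot diverge.

\begin{thm}\label{betamain}
Theorem \ref{main} remains true if some or all of the $f_i$ are maps $f_{\beta_i}$ with arbitrary $\beta_i>1$.
\end{thm}

\begin{thm}\label{betadivergence}
Theorem \ref{divergence} remains true, for admissible words, if some or all of the $f_i$ are maps $f_{\beta_i}$ with arbitrary $\beta_i>1$.
\end{thm}

For bases in $(1,2)$ in which $1$ has a finite expansion, these are Theorems 1.8 and 1.7 of \cite{farm}. The divergence result was extended to all bases in \cite{fps} and \cite{nontypical}, using approximation by subshifts of finite type and a transversality estimate. We treat all bases directly.

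\section{Sets with large intersections}

For $0<s\leq1$, the \emph{Hausdorff content} of $A\subset\mathbb R$ is
\[
H^s_\infty(A)=\inf\Big\{\,\sum_j|U_j|^s : A\subset\bigcup_j U_j\,\Big\},
\]
where the infimum is over countable covers by intervals, which may be taken open. It is countably subadditive and vanishes on countable sets. It is positive when $s<\dim_H A$ and zero when $s>\dim_H A$. The inequality
\begin{equation}\label{concave}
\Big(\sum_j a_j\Big)^s\leq\sum_j a_j^s\qquad(a_j\geq0)
\end{equation}
shows that $H^s_\infty([0,1])=1$.

\begin{deff}
A set $E\subset[0,1]$ is \emph{$s$-large} if it becomes a $G_\delta$ set after the removal of countably many points, and there is a $c>0$ such that
\[
H^s_\infty(E\cap I)\geq c|I|^s\quad\text{for every interval } I\subset[0,1].
\]
\end{deff}

Classes of this kind are due to Falconer \cite{falconer}, and so, in essence, is the statement of the next theorem. For later versions see \cite[Theorem 1]{fractals} and \cite[Theorem 2.4]{he}. The proofs in \cite{falconer} and \cite{fractals} first improve the constant $c$ to $1$ for a net measure, and then build nested compact sets by means of the increasing sets lemma. The proof below, which we have not seen elsewhere, avoids both steps. It combines two older devices. One is to cover a closed set by deleting finitely many of its gaps, as in Besicovitch and Taylor \cite{bt}. The other is to apply Baire's theorem inside a closed set that is large near each of its points, as is done for random limsup sets in \cite{kpx}.

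\begin{thm}\label{baire}
If $E_1,E_2,\dots$ are $s$-large, with constants $c_1,c_2,\dots$, then $H^s_\infty(\bigcap_iE_i)=1$. In particular $\dim_H(\bigcap_iE_i)\geq s$.
\end{thm}

\begin{proof}
Call a set \emph{null} if its content is zero. Countable sets are null, so we may assume that each $E_i$ is a $G_\delta$ set. Let $U_1,U_2,\dots$ be open intervals with $\sum_j|U_j|^s<1$. We must find a point of $\bigcap_iE_i$ in the set
\[
F=[0,1]\setminus\bigcup_jU_j .
\]
By \eqref{concave} we may replace the $U_j$ by the components of their union, so we assume that they are disjoint. Since $H^s_\infty([0,1])=1$, the set $F$ is not null.

Delete from $F$ every open interval with rational endpoints that meets $F$ in a null set, and call the remainder $X$. Then $X$ is compact and $F\setminus X$ is null, so $X\neq\emptyset$. By Baire's theorem it suffices to show that each $E_i\cap X$ is dense in $X$.

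Suppose that an open interval $J$ with rational endpoints meets $X$ but not $E_i\cap X$. Then $E_i\cap F\cap J$ lies in $F\setminus X$ and is null. Fix $N$, and let $I$ run through the finitely many components of
\[
(J\cap[0,1])\setminus(U_1\cup\dots\cup U_N).
\]
These components cover $F\cap J$. Apart from a null set, $E_i\cap I$ is covered by those $U_j$ with $j>N$ that meet $I$. Each such $U_j$ meets only one component, because $U_j\cap J\cap[0,1]$ is connected and disjoint from $U_1,\dots,U_N$. Therefore
\[
c_i\,H^s_\infty(F\cap J)\leq\sum_I c_i|I|^s\leq\sum_I H^s_\infty(E_i\cap I)\leq\sum_{j>N}|U_j|^s .
\]
Letting $N\to\infty$, we find that $F\cap J$ is null. So $J$ is one of the deleted intervals and cannot meet $X$, a contradiction.
\end{proof}

\section{Proofs}

\subsection{Full shifts}\label{fullproof}

Call a word $w$ of length $n$, and its cylinder, \emph{full} if $f^n(C_w)=[0,1)$. We use two properties of $f$.
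\begin{enumerate}
\item[(A)] If $C$ is a full cylinder of generation $n$ and $x,y\in C$, then
\[
\frac{|x-y|}{K|C|}\leq|f^n(x)-f^n(y)|\leq\frac{K|x-y|}{|C|}.
\]
\item[(B)] Every interval $I\subset[0,1]$ contains a family of disjoint full cylinders of total length $|I|$.
\end{enumerate}
For the maps of Section \ref{fullshift} every cylinder is full. By the mean value theorem $(f^n)'$ takes the value $1/|C|$ somewhere in $C$, so (A) follows from $(i)$. For (B), take the maximal cylinders contained in the interior of $I$. They are disjoint, and they cover the interior because cylinders shrink to points.

The next proposition is an analogue, for Hausdorff content, of Knopp's classical way of proving ergodicity (compare \cite{renyi}). The rescaling in its proof is the one that F\"arm applies at finite times in \cite[Proposition 3.6]{farm}. H\"older's inequality takes the place of \cite[Lemma 1]{falconer}.

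\begin{prop}\label{spread}
Let $f$ satisfy \emph{(A)} and \emph{(B)}, and let $0<s<1$. If $E\subset[0,1)$ and $f^{-1}(E)\subset E$, then for every interval $I\subset[0,1]$,
\[
H^s_\infty(E\cap I)\geq c|I|^s,\qquad\text{where } c=K^{-s}H^s_\infty(E).
\]
\end{prop}

\begin{proof}
Let $(U_j)$ be a cover of $E\cap I$ by intervals, and let $C\subset I$ be a full cylinder of generation $n$. Every point of $E$ has a preimage under $f^n$ in $C$, and this preimage lies in $E$. So the intervals $f^n(U_j\cap C)$ cover $E$, and (A) gives
\[
c|C|^s\leq\sum_j|U_j\cap C|^s .
\]
Multiply by $|C|^{1-s}$ and sum over the cylinders given by (B). By H\"older's inequality,
\[
c|I|\leq\sum_j\sum_C|U_j\cap C|^s|C|^{1-s}\leq\sum_j|U_j|^s\,|I|^{1-s}.
\]
Hence $\sum_j|U_j|^s\geq c|I|^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider one set $E=E^{f,m}_{\bar p}$. The counts $\tau^f_w(f(x),n)$ and $\tau^f_w(x,n)$ differ by at most $1$, so $f^{-1}(E)=E$. Moreover
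\[
E=\bigcap_{k>m}\,\bigcup_{n\geq k}\{\,x:\|\nu_n(x)-\bar p\|<1/k\,\},
\]
and each set in braces is a union of cylinders of generation $n$. Replacing these cylinders by their interiors removes only countably many points from $E$ and leaves a $G_\delta$ set. If $0<s<\dim_HE$, then $H^s_\infty(E)>0$, so $E$ is $s$-large by Proposition \ref{spread}.

Let $d$ be the infimum in the theorem. For $0<s<d$ all the sets $E^{f_i,m_i}_{\bar p_i}$ are $s$-large, so by Theorem \ref{baire} their intersection has dimension at least $s$. Its dimension is therefore at least $d$. It is at most $d$ by monotonicity.
\end{proof}

\begin{rem}
The same proof gives $\dim_H\bigcap_iE_i=\inf_i\dim_HE_i$ for arbitrary $G_\delta$ sets $E_i\subset[0,1)$ with $f_i^{-1}(E_i)\subset E_i$.
\end{rem}

The rest of this subsection is needed only for the divergence theorems. The lemma below replaces an assumption made in \cite{farm}. It uses one more property of $f$.
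\begin{enumerate}
\item[(C)] The word $0$ is full, and there is a $\theta<1$ such that all cylinders of generation $n$ have length at most $\theta^n$.
\end{enumerate}
For the maps of Section \ref{fullshift}, (A) gives $|C_{wd}|\geq K^{-1}|C_d||C_w|$ for each digit $d$. As there are at least two digits, we can take $\theta=1-K^{-1}\min_d|C_d|$.

We also use a textbook estimate \cite[Proposition 9.7]{book}. Let $T_1,\dots,T_r$ be contractions of $[0,1]$ with disjoint images, such that $|T_k(x)-T_k(y)|\geq b_k|x-y|$ with $b_k>0$. If $\sum_kb_k^s\geq1$, then their attractor has dimension at least $s$.

\begin{lem}\label{two}
Let $f$ be one of the maps in the introduction, satisfying \emph{(A)}, \emph{(B)} and \emph{(C)}. Let $w$ be a word of length $m$ with $C_w\neq\emptyset$, and let $0<s<1$. There are vectors $\bar p$ and $\bar q$ with $p_w\neq q_w$ such that $E^{f,m}_{\bar p}$ and $E^{f,m}_{\bar q}$ both have dimension at least $s$.
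\end{lem}

\begin{proof}
By (B) there is a full cylinder $C_z$ in the interior of $C_w$. The word $z$ begins with $w$, and it has a non-zero digit since $0\notin C_z$. Let $u=0^mz0^m$, and let $v$ be the word of zeros of the same length. Both are full, being concatenations of full words. They contain $w$ a different number of times: $v$ contains it more often if $w=0^m$, and $u$ does otherwise.

Applying (B) to the intervals of arbitrarily fine partitions, we see that $\sum_{y\text{ full}}|C_y|=\infty$. So for infinitely many $N$ the full cylinders of generation $N$ have total length at least $N^{-2}$. Sort the full words $y$ of length $N$ according to how often each word of length $m$ occurs in $0^{m-1}y0^{m-1}$. There are at most $(N+m)^{g^m}$ classes, so by (C) one class $Y$ satisfies
\[
\sum_{y\in Y}|C_y|^s\geq\theta^{-(1-s)N}N^{-2}(N+m)^{-g^m}.
\]
Fix such an $N$, so large that $K\theta^N<1$ and the right-hand side exceeds $K^{2s}/\min(|C_u|,|C_v|)^s$.

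For a full word $y$, let $S_y$ be the inverse branch that maps $[0,1)$ onto $C_y$, extended continuously to $[0,1]$. By (A), the maps $S_{yu}=S_y\circ S_u$ with $y\in Y$ are contractions with lower Lipschitz bounds $K^{-2}|C_y||C_u|$. As $u$ begins with $0$, we have $S_u([0,1])\subset[0,1)$, so their images lie in the disjoint cylinders $C_y$. Their attractor thus has dimension at least $s$.

Every point of the attractor has an expansion $y^{(1)}uy^{(2)}u\dots$ with all $y^{(k)}\in Y$. A block of $m$ consecutive digits either lies within a copy of $u$ or meets exactly one $y^{(k)}$. For $k>1$, the blocks meeting $y^{(k)}$ are those of $0^{m-1}y^{(k)}0^{m-1}$. By the choice of $Y$, the vectors $\nu_n$ therefore converge to the same limit $\bar p$ on the whole attractor. Using $v$ in place of $u$ gives a limit $\bar q$. Only the contribution of the blocks within $u$ has changed, so $p_w\neq q_w$.
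\end{proof}

\begin{proof}[Proof of Theorem \ref{divergence}]
Fix $0<s<1$. For each $i$ and each word $w$, take the two sets given by Lemma \ref{two}. By Theorem \ref{main}, the intersection of these countably many sets has dimension at least $s$. At each of its points, the frequency of every word in every one of the expansions has two distinct accumulation points. Now let $s\to1$.
\end{proof}

\subsection{$\boldsymbol\beta$-shifts}

It remains to check the three properties for $f_\beta$. The splitting into full cylinders is standard, and appears also in the proof of \cite[Proposition 3.13]{farm}.

\begin{lem}\label{beta}
For every $\beta>1$, the cylinders of $f_\beta$ are intervals, and \emph{(A)}, \emph{(B)} and \emph{(C)} hold with $K=1$ and $\theta=1/\beta$.
\end{lem}

\begin{proof}
By induction on $n$, a non-empty cylinder of generation $n$ is an interval $[a,b)$ of length at most $\beta^{-n}$ on which $f_\beta^n(x)=\beta^n(x-a)$, and its subcylinders of generation $n+1$ arise by cutting it at the points $a+d\beta^{-n-1}$, $d\in\mathbb N$. This gives (A) and (C).

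It also shows that all these subcylinders are full, except possibly the rightmost one. Subdivide the rightmost one in the same way, and continue. The length of the remainder tends to $0$, so every cylinder $C$ contains disjoint full cylinders of total length $|C|$. The interior of an interval is the disjoint union of the maximal cylinders it contains, and (B) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{betamain} and \ref{betadivergence}]
By Lemma \ref{beta}, Proposition \ref{spread} and Lemma \ref{two} apply to every $f_\beta$. The proofs of Theorems \ref{main} and \ref{divergence} thus hold as written, with $w$ ranging over the admissible words in the latter.
\end{proof}

\end{document}
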